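# Exact Transport and Universal Logic with Defect Lines in Artificial Colloidal Ice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that uniform tilt pulses suffice to program square colloidal ice. A cycle of four pulses translates straight defect lines by exactly one lattice diagonal, in either direction and at fixed length, with no tuning of the pulse durations. A single monopole can write, read and erase bits stored as closed defect loops, and can evaluate any Boolean circuit on them. With a periodic array of monopoles, one repeated waveform runs any prescribed two-dimensional cellular automaton. All traps and particles are identical, and no feedback is used. We prove these results for Brownian dynamics with untruncated dipolar forces, at sufficiently weak coupling, with an error probability exponentially small in the inverse temperature.

---

Colloidal ice is a lattice of double wells, each holding one of a set of mutually repelling particles [1,2]. In the square ground state, two particles lie close to each vertex. Reversing a path of particles leaves a defect line with a 1-in monopole at one end and a 3-in monopole at the other. Libál, Nisoli, Reichhardt and Olson Reichhardt [3] found in simulations that the two ends respond differently to a tilt, so that an alternating tilt ratchets a line along its axis. The displacement depends on the end velocities, and the length is held fixed by adjusting the pulse durations. They suggested that a specially tailored landscape might also support logic.

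Later logic schemes built the gate into the sample. Loehr, Ortiz-Ambriz and Tierno [4] simulated a NOR gate using a pinned particle and two rows of a second colloid species, and Caravelli and Nisoli [5] embedded gates in designed magnetic lattices. In nanomagnet arrays, clocked fields that address one sublattice at a time give stepwise domain growth [6], gliders [7] and one-way domain transport [8]. Computation under global control is known in arrays with several cell types [9,10] and for particles tilted through designed mazes [11]. We borrow sublattice clocking from Ref. [6], the mobile control unit from Ref. [9], and the idea of response bands that survive long-range interactions from Ref. [10].

Here we make the ratchet of Ref. [3] exact, and show that its unmodified lattice is a universal computer. The key observation is that a monopole passing a stored loop is displaced by a lattice vector, and that this displacement can decide whether a second loop is erased. To our knowledge, universal computation under a uniform drive has not previously been established for a homogeneous artificial ice.

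## Results

**Model.** We use the traps of Ref. [3], with lattice constant $a=29\,\mu$m, well separation $d=10\,\mu$m, barrier height $h=0.87\,\mu$m and curvature parameter $k=0.12\,\mu\mathrm m^{-1}$. Let $W$ be the apparent weight of a particle, $K=2kW$ and $\kappa=8hW/d^2$. At longitudinal position $s$, measured from the barrier, the trap force is $\kappa s$ for $|s|<d/2$ and $-K(|s|-d/2)\,\mathrm{sgn}\,s$ otherwise. Transverse displacements feel a spring of stiffness $K$. An isolated particle therefore switches at the force $F_c=\kappa d/2$.

Particles a distance $r$ apart repel with force $\varepsilon\,10^6\mu\mathrm m^4/r^4$, where $\varepsilon\propto B^2$ is set by the magnetic field. We impose no cutoff. The sample is periodic and has $N$ particles, which obey

$$
d\mathbf r=\mu\,(\mathbf F_{\rm trap}+\mathbf F_{\rm pair}+\mathbf F_b)\,dt+d\boldsymbol\xi . \tag{1}
$$

Here $\mathbf F_b$ is the uniform bias due to the tilt, and the components of the $\boldsymbol\xi$ are independent Brownian motions of variance $2\mu k_BTt$. The particles start at trap minima.

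Label the vertices by integers $(x,y)$, and call them even or odd according to $x+y$. Give each trap an arrow pointing from its occupied well to its empty well. In the ground state, horizontal arrows run from even to odd vertices and vertical arrows from odd to even ones.

A *line* is a self-avoiding path that follows the ground-state arrows, with all of its traps reversed. Its steps alternate between horizontal and vertical. It starts at the 1-in *tail* and ends at the 3-in *head*, and we write it as a word in $\rightarrow,\uparrow,\leftarrow,\downarrow$.

**Four elementary pulses.** A pulse of level $\theta$ along a lattice direction $u$ has three stages. The bias along $u$ is first $F_c-2M\varepsilon$, then $F_c-\theta\varepsilon$, and finally zero. The constant $M$ bounds the pair forces and is fixed in Methods.

We say that pulses act *reliably* in the following sense. For every sufficiently small $\varepsilon>0$ there are $\tau,t_0,\Delta>0$, independent of $N$, $T$ and the pulse sequence, such that stages of any durations exceeding $\tau$ produce the stated result throughout a run of duration $t$, except with probability at most

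$$
4N\lceil t/t_0\rceil\,e^{-\Delta/k_BT}. \tag{2}
$$

**Proposition.** *There are four levels, defining pulses $P,Q,C,E$, that act reliably as follows.*

1. *In any configuration, $P_u$ switches every particle with arrow $u$ that sits at a vertex with at least three close particles. This repeats until no such particle remains, provided it takes at most four rounds.*
2. *In any configuration, $Q_u$ switches exactly those particles with arrow $u$ for which both perpendicular particles at the same vertex are close to it.*
3. *Suppose the only defects are lines $(\rightarrow\uparrow)^n$ with $n\ge2$, of possibly different lengths, separated from one another and from their periodic images by more than a fixed distance. Then $C_\leftarrow$ deletes the first step of each line and appends a step $\leftarrow$.*
4. *On the same configurations, $E_\uparrow$ adds a step $\uparrow$ at the start of each line.*

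The proof is in Methods. The pulses $Q,P,C,E$ are counterparts of the regimes SC3, SE3, SC and SE of Ref. [3].

Under $P_u$, a head slides in direction $u$, reversing arrows, until it meets an opposing arrow. Two consequences will be used repeatedly.

- *Push.* If the last step is perpendicular to $u$ and the next vertex in direction $u$ touches no reversed trap, $P_u$ appends exactly one step $u$. The head stops because collinear ground-state arrows alternate.
- *Pop.* If the head touches only one reversed trap, $Q_u$ deletes the last step if that step is $-u$, and otherwise does nothing. Only the particle of the last step has two close perpendicular neighbors.

Neither pulse moves a tail. A head can thus be steered along any alternating path through unoccupied territory and then withdrawn. Pulse sequences below are read from left to right.

**Exact ratchet motion.**

**Theorem 1.** *On the configurations of part 3 of the Proposition, the cycles*

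$$
C_\leftarrow P_\rightarrow C_\downarrow P_\uparrow
\qquad\text{and}\qquad
E_\uparrow Q_\downarrow E_\rightarrow Q_\leftarrow
$$

*reliably translate every line by $(1,1)$ and $(-1,-1)$, respectively.*

*Proof.* Put the tail at the origin. After $C_\leftarrow$ the tail is at $(1,0)$ and the head at $(n-1,n)$. Under $P_\rightarrow$ the head slides through $(n,n)$ and stops at $(n+1,n)$. The line is now $(\uparrow\rightarrow)^n$, starting at $(1,0)$.

The map $(x,y)\mapsto(y+1,x)$ preserves the ground state and exchanges the axes. By this symmetry, $C_\downarrow P_\uparrow$ produces $(\rightarrow\uparrow)^n$ starting at $(1,1)$.

In the other cycle, $E_\uparrow Q_\downarrow$ produces $(\uparrow\rightarrow)^n$ starting at $(0,-1)$, and the same symmetry completes the proof. ∎

The other three line orientations follow by reflection. Lines of different lengths move in lockstep, and neither positions nor lengths drift.

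**Writing, reading and erasing.** A *cell* is an even vertex $z$ together with the plaquette whose corners, relative to $z$, are

$$(1,1),\ (2,1),\ (2,2),\ (1,2).$$

The ground-state arrows circulate through the corners in this order. The cell stores 1 if all four traps are reversed and 0 if none is. Both states obey the ice rule, so $P$ and $Q$ leave them unchanged unless a head arrives.

Let a head reach $z$ along the staircase $\cdots\rightarrow\downarrow\rightarrow\downarrow$, which lies in $x\le0$ relative to $z$. Define

$$
\begin{aligned}
\mathrm{Read}&=P_\rightarrow P_\uparrow, &
\mathrm{Erase}&=\mathrm{Read}\;Q_\downarrow Q_\rightarrow Q_\downarrow Q_\leftarrow Q_\downarrow Q_\leftarrow,\\
\mathrm{Restore}&=P_\downarrow Q_\uparrow Q_\leftarrow, &
\mathrm{Write}&=P_\rightarrow P_\uparrow P_\rightarrow P_\uparrow P_\leftarrow\;\mathrm{Restore}.
\end{aligned}
$$

**Lemma 1.** *Read takes the head to $(1,1+2b)$, where $b$ is the stored bit, and Restore undoes Read. Erase sets either bit value to 0, and Write turns 0 into 1. Both return the head to $z$ with its line unchanged.*

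*Proof.* If $b=0$, Read pushes $\rightarrow\uparrow$. If $b=1$, the arrow from $(1,1)$ to $(1,2)$ points up, as does the next ground-state arrow, so the head slides to $(1,3)$. This restores the left side of the plaquette and absorbs its other three sides into the line. Beyond $z$, the line is therefore

$$
\rightarrow\uparrow\quad(b=0),\qquad\qquad
\rightarrow\uparrow\rightarrow\uparrow\leftarrow\uparrow\quad(b=1). \tag{3}
$$

In both cases $P_\downarrow$ retraces the vertical slide, restores the bit, and overshoots to $(1,-1)$. The pops $Q_\uparrow Q_\leftarrow$ return the head to $z$.

The six pops in Erase remove the long word in Eq. (3) letter by letter. On the short word, the first and fourth pops remove its two letters and the others do nothing. In particular, the step $\downarrow$ entering $z$ is never removed.

The five pushes in Write bring the head to $(1,2)$ around three sides of the plaquette. Then $P_\downarrow$ reverses the fourth side and slides on to $(1,-1)$, and two pops return the head to $z$. ∎

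**Logic in the uniform lattice.** Let $e_1=(1,1)$ and $e_2=(1,-1)$. Two pushes, the horizontal one first, move a head from an even vertex by any of $\pm e_1,\pm e_2$. We call this a *move*.

Introduce coarse nodes $[i,j]=6(ie_1+je_2)$. A *block* consists of cells at $[2,0],[4,0],\dots,[2n,0]$, holding bits $b_1,\dots,b_n$ with $n\ge3$, and a *seed* at $[0,-2]$. The seed is one displaced particle, forming the line $\downarrow$ with its head at that node. For parallel operation, blocks are repeated with periods $[2n+2,0]$ and $[0,4]$.

**Theorem 2.** *The pulses $P$ and $Q$ reliably perform the following tasks, using sequences that do not depend on the stored data.*

*(a) In one block, any program of $g$ instructions, each setting a bit to 0, to 1, or to the NOR of two other bits, is executed in $O(gn)$ pulses.*

*(b) For every two-dimensional cellular automaton with a finite alphabet and a finite neighborhood, there are a block size and a finite pulse sequence that advance the automaton by one step, with one block per site. The sequence does not depend on the number of blocks.*

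*Proof.* A bit is set by leading the head to its cell, applying Erase and if needed Write, and withdrawing the head. The main task is the conditional operation

$$
b_t\leftarrow b_t\wedge\neg b_c,\qquad t\ne c. \tag{4}
$$

Choose a self-avoiding coarse route from the seed through cell $c$ to cell $t$ that meets no other cell. It must enter both cells along $e_2$ and leave $c$ along $e_1$. Methods lists routes of length $O(n)$ and verifies that every push below lands on an untouched vertex.

Lead the head to $c$ and apply Read. For $b_c=0$ this is the first move of the outgoing leg. For $b_c=1$ the head is displaced from that position by $(0,2)$.

Now apply the pushes for the rest of the route, omitting one further move $e_1$ from the outgoing leg and adding one move $e_2$ to the last leg. Since $e_2-e_1=(0,-2)$, the head arrives at

$$z_t+(0,\,2b_c-2).$$

Apply Erase. If $b_c=1$, this clears the target. If $b_c=0$, the head visits only $z_t+(1,-2)$ and $z_t+(1,-1)$, misses the target plaquette, and returns to where it arrived.

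Finally, pop the steps pushed since Read, apply Restore, and pop back to the seed. In both cases the control bit and the seed are recovered, which proves Eq. (4).

Setting $b_t=1$ and applying Eq. (4) with two controls gives their NOR, as in implication logic [12]. This proves (a).

For (b), Methods also gives routes from a control bit to a target in each of the four adjacent blocks. Every listed route is disjoint from its translates, so all heads execute Eq. (4) simultaneously. Since NOR gives negation, any bit can be copied within a block or into an adjacent one. Store each automaton state in binary in one block. Copy the states of the neighborhood into work bits, evaluate the local rule by a NOR circuit, and copy the result into the state bits. The number of work bits and pulses depends only on the automaton. ∎

Taking the automaton to be a shift gives a two-dimensional shift register. Taking Conway's Game of Life, which can simulate any Turing machine [13], shows that one periodic tilt waveform makes the ice computationally universal.

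## Discussion

The tailored landscape envisaged in Ref. [3] is unnecessary. The program is carried by the tilt sequence, and the only local preparation for a circuit is the displacement of one particle. Gates can be cascaded and their inputs reused, because each operation restores its control bit. By Eq. (2), a run of duration $t$ requires $\Delta/k_BT$ to grow only as $\log(Nt/t_0)$.

The results are asymptotic in coupling and temperature. We have not evaluated the largest admissible $\varepsilon$, and our value of $\Delta$ is crude. The theorems therefore do not certify operation at the fields and temperature simulated in Ref. [3], and we report no simulations. Cooling is not needed in principle, however. Multiplying all lengths, including the particle radius, by $\lambda$ and the field by $\lambda^{1/2}$ multiplies every energy by $\lambda^4$. Up to a change of time unit, this is equivalent to dividing $T$ by $\lambda^4$.

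Our layout was chosen for ease of proof and uses $576(n+1)$ vertices for $n$ bits. Denser layouts, and error correction that tolerates realistic trap disorder, remain open.

## Methods

**Forces at threshold.** Lengths are in $\mu$m and forces in pN. During a pulse along $u$, call a particle *uphill* if its arrow is $u$ and *downhill* if its arrow is $-u$. At bias $F_c$ and $\varepsilon=0$, uphill particles remain at their minima, while all others are displaced along $u$ by

$$\eta=F_c/K=2h/(kd)=1.45 .$$

We call these the reference positions. A switching particle travels along a segment of length $d+\eta=11.45$.

Place an uphill test particle at the origin, with $u$ along $X$.

- Particles in perpendicular traps form *columns* at $|X|=8.05+29m$ and $20.95+29m$, with $m\ge0$. They lie at $|Y|=9.5+29l$ or $19.5+29l$, with $l\ge0$.
- Parallel traps form *rows*. The particle of trap $m$ in row $j$ has $Y=29j$ and $29m\le X\le29m+11.45$, for integers $j,m$.

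A particle at $(X,Y)$ exerts the force $-\varepsilon g(X,Y)$ along $u$, where $g=10^6X/(X^2+Y^2)^{5/2}$. Write the total force as $\varepsilon\Phi$. Then

$$
\Phi=\rho+J_1n_\perp+J_2n_\parallel-J_3n'_\perp-J_4n'_\parallel . \tag{5}
$$

Here $n_\perp$ and $n_\parallel$ count the close perpendicular and collinear particles at the test particle's own vertex, and the primed variables refer to the other end of its trap. A collinear particle in transit gives a value between 0 and 1. The couplings are

$$
\begin{aligned}
J_1&=g(8.05,9.5)-g(8.05,19.5)=24.96, & J_2&=g(17.55,0)-g(29,0)=9.127,\\
J_3&=g(20.95,9.5)-g(20.95,19.5)=2.162, & J_4&=g(29,0)-g(40.45,0)=1.040 .
\end{aligned}
$$

The remainder $\rho$ is a constant plus the contributions of traps that share no vertex with the test trap. Table 1 bounds how much these can vary. Where $g$ is monotone, the variations of successive traps telescope.

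**Table 1.** Variation of the remainder, rounded upward. Half-column entries refer to one sign of $Y$.

| Traps | Bound | Value |
|---|---|---|
| Half column at 8.05 | $g(8.05,38.5)$ | 0.086 |
| Half column at 20.95 | $g(20.95,38.5)$ | 0.130 |
| Half column at $X=37.05$ | $[g(X,9.5)-g(X,19.5)]+g(X,38.5)$ | 0.165 + 0.086 |
| Half column at $X=49.95$ | same | 0.035 + 0.051 |
| All further half columns | $\sum_X 10^6X^{-4}$ | 0.115 |
| Row 0, $m\le-2$ and $m\ge2$ | $g(46.55,0)+g(58,0)$ | 0.213 + 0.089 |
| Row 1, $m=0$ | $g(11.45,29)$ | 0.389 |
| Row 1, $m=-1$ | $g(17.55,29)-g(29,29)$ | 0.143 |
| Row 1, $m=1$ | $g(29,29)-g(40.45,29)$ | 0.118 |
| Row 1, $m\le-2$ and $m\ge2$ | $g(46.55,29)+g(58,29)$ | 0.094 + 0.051 |
| All rows with $\lvert j\rvert\ge2$ | $2\sum_{j\ge2}1.145\times10^6(29j)^{-4}$ | 0.267 |

For the further columns we used the convexity bound $\sum_{m\ge0}(X+29m)^{-4}\le X^{-4}+[87(X+14.5)^3]^{-1}$ at $X=66.05$ and $78.95$. For the further rows, the total variation of $g$ along a row is $4g(Y/2,Y)<1.145\times10^6/Y^4$.

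The half columns sum to 0.668, and row $-1$ has the same bounds as row 1. Over all configurations, including those with particles in transit, $\rho$ therefore lies in an interval of length at most

$$
R=2(0.668)+0.302+2(0.795)+0.267=3.495 . \tag{6}
$$

**From force gaps to Brownian motion.** Set $\gamma=0.1$.

**Lemma 2.** *Let $H=H_1\cup\dots\cup H_4$ be a set of uphill particles. Let its members lie anywhere on their segments, with all other particles at their reference positions. Suppose that*

*(i) every uphill particle outside $H$ has $\Phi\le\theta-\gamma$;*

*(ii) every particle of $H_l$ has $\Phi\ge\theta+\gamma$ once $H_1,\dots,H_{l-1}$ have reached the downhill ends of their segments.*

*Here $\Phi$ is evaluated with the test particle at its initial minimum. Then the pulse of level $\theta$ reliably switches exactly $H$.*

*Proof.* Consider the region where every particle has $|s|\le7$ and transverse displacement at most 2. Particle separations there are bounded below, and the force sums converge absolutely. Hence there is an $M$, independent of $N$, such that each total pair force is at most $M\varepsilon$ and changes by at most $M\varepsilon r$ when all particles move by at most $r$. The drift in Eq. (1) is bounded and measurable there, so the equation has a unique strong solution up to exit [14]. The estimates below also show that no exit occurs.

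*Noise.* Divide the run into windows of length $t_0=1/(4\mu)$. By the Gaussian maximal inequality, a noise component deviates from its value at the start of a given window by more than $\varepsilon^2/4$ with probability at most $2e^{-\varepsilon^4/(16k_BT)}$. Outside an event bounded by Eq. (2), with $\Delta=\varepsilon^4/16$, every component therefore satisfies

$$
|\xi(t')-\xi(t'')|\le\varepsilon^2\,(1+\mu|t'-t''|)
$$

throughout the run. We assume this from now on.

It has the following consequence, which we call (F). Suppose a coordinate $w$ starts at or above $p$, and its force is at least $2\varepsilon^2$ whenever $p-2\varepsilon^2\le w<p'$, where $p\le p'$. During any time interval of length $\delta t$ spent in this strip, $w$ gains at least $\mu\varepsilon^2\delta t-\varepsilon^2$. Thus $w$ never drops below $p-\varepsilon^2$, and it stays above $p'-\varepsilon^2$ after a time $(p'-p+\varepsilon^2)/(\mu\varepsilon^2)$. The mirror statement also holds.

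Call the system *at rest* if every particle is within $O(\varepsilon)$ of a minimum, and at most $\varepsilon^2$ beyond it toward the barrier. The initial state is at rest.

*First stage.* By (F), every coordinate governed by a spring relaxes to within $O(\varepsilon)$ of its reference value. Particles in perpendicular traps feel no longitudinal bias and cannot switch, and downhill particles are pushed away from their barriers.

For an uphill particle, let $q$ be its displacement from the minimum toward the barrier. For $0<q\le3\varepsilon^2$ its force is at most $3\kappa\varepsilon^2-M\varepsilon<-2\varepsilon^2$. For $q<0$ its force exceeds $F_c/2$. It therefore settles at $|q|\le\varepsilon^2$.

*Second stage.* The bias changes by $O(\varepsilon)$. By (F), members of $H$ remain within $O(\varepsilon)$ of their segments, and particles that are not uphill remain within $O(\varepsilon)$ of their reference positions. Until some uphill particle outside $H$ reaches $q=3\varepsilon^2$, the force on any uphill particle with $0<q<d$ is

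$$
f=\kappa q+\varepsilon(\Phi-\theta)+O(\varepsilon q+\varepsilon^2). \tag{7}
$$

For particles outside $H$ with $0<q\le3\varepsilon^2$, condition (i) gives $f\le-\gamma\varepsilon/2$. By (F), none of them ever reaches $3\varepsilon^2$.

For particles of $H_1$, condition (ii) gives $f\ge\gamma\varepsilon/2$ on all of $0<q<d$, since $\kappa q$ dominates $O(\varepsilon q)$. For $q>d$ the force is $F_c-K(q-d)+O(\varepsilon)$. By (F), these particles come within $O(\varepsilon)$ of their downhill positions in a bounded time and stay there. The same argument then applies to $H_2,H_3,H_4$ in turn.

*Third stage.* At zero bias the springs relax, and the force $F_c-O(\varepsilon)$ keeps each particle away from its barrier. By (F), the system returns to rest with the same constants, so errors do not accumulate between pulses. All waiting times are bounded independently of $N$ and $T$, and we take $\tau$ larger than all of them. ∎

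**Proof of the Proposition.** For each pulse we show that every particle that should switch has a value of $\Phi$ at least $0.26$ above that of every particle that should stay. The comparisons hold between any two admissible configurations. A single level $\theta$ then satisfies Lemma 2.

*Pulse $P$.* Let $H_l$ be the particles switched in round $l$. Once the earlier rounds are complete, each has $n_\perp+n_\parallel\ge2$, so $\Phi-\rho\ge J_1+J_2-2J_3-J_4$. Every other uphill particle has either $n_\perp=0$, or $n_\perp=1$ and $n_\parallel=0$ throughout, so $\Phi-\rho\le J_1$. The gap is at least $J_2-2J_3-J_4-R>0.26$.

*Pulse $Q$.* Particles with $n_\perp=2$ have $\Phi-\rho\ge2J_1-2J_3-J_4$, and the others have $\Phi-\rho\le J_1+J_2$. The gap exceeds 6.

For the remaining pulses, first take a single line with its tail at the origin. A staircase has at most one trap in each row and each column. If the test trap lies on the staircase or its continuation, the staircase traps outside rows $|j|\ge2$ change $\rho$ by at most

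$$
0.086+0.051+0.115+0.143+0.118=0.513 . \tag{8}
$$

*Pulse $C_\leftarrow$.* The uphill particles are as follows.

| Particle | $\Phi-\rho$ | Should |
|---|---|---|
| First step of the line | $J_1-J_4$ | switch |
| Left of the head | $J_1+J_2-2J_3$ | switch |
| Other horizontal steps of the line | $J_1-J_3-J_4$ | stay |
| Left of a line vertex $(l,l)$, $0<l<n$ | $J_1-2J_3$ | stay |
| All others | at most $J_2$ | stay |

Equation (6) settles all comparisons except two.

The first step and another horizontal step see the same ground-state background. Their remainders differ only through the staircase and the trap switching at the head, hence by at most $0.513+0.267+2(0.389)=1.558$. The gap is at least $J_3-1.558>0.6$.

Next compare the first step with a particle left of $(l,l)$. Since $n\ge2$, the two traps $m=0$, $j=\pm1$ beside the first step remain uphill, which maximizes their contribution to its $\rho$. The other particle's remainder is thus larger by at most $R-2(0.389)=2.717$. The gap is at least $2J_3-J_4-2.717>0.5$.

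*Pulse $E_\uparrow$.* The particle below the tail has $\Phi-\rho=J_2-J_3$. Every other uphill trap shares no vertex with the extended line and has $\Phi-\rho=J_2-2J_3$. All these traps see the same ground-state background.

For one of the latter traps, the line contributes at most 0.668 from the columns. It contributes at most 0.45 from rows $0,\pm1$. Indeed, if the line has a trap in row 0, that trap has $|m|\ge2$, which gives at most $0.213+0.143+0.094$. Otherwise the line meets only one of these rows, which gives at most 0.389.

Adding Eq. (8) for the particle below the tail, and counting rows $|j|\ge2$ once, the two remainders differ by at most $0.668+0.45+0.513+0.267=1.898$. The gap is at least $J_3-1.898>0.26$.

Finally, the force sums converge absolutely. Beyond a fixed separation, all other lines and periodic images therefore change each remainder by less than 0.01, which leaves gaps larger than $2\gamma$. ∎

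**Routes.** Every route for Eq. (4) begins

$$[0,-2]\to[2c,-2]\to[2c,0]\to[2c+1,0]$$

and continues through the corners in Table 2. To set bit $c$, stop at $[2c,0]$.

**Table 2.** Continuation of the routes.

| Target | Further corners |
|---|---|
| Bit $t>c$, same block | $[2c+1,-1],\ [2t,-1],\ [2t,0]$ |
| Bit $t<c$, same block | $[2c+1,1],\ [2t-1,1],\ [2t-1,-1],\ [2t,-1],\ [2t,0]$ |
| Bit 1 of the block at $[2n+2,0]$, with $c=n$ | first row with $t=n+2$ |
| Bit $n$ of the block at $[-2n-2,0]$, with $c=1$ | second row with $t=-1$ |
| Bit 2 of the block at $[0,4]$, with $c=1$ | $[3,3],\ [4,3],\ [4,4]$ |
| Bit 3 of the block at $[0,-4]$, with $c=1$ | $[3,-2],\ [5,-2],\ [5,-5],\ [6,-5],\ [6,-4]$ |

For $n\ge3$, the nodes of each route are distinct modulo the block periods. The only occupied nodes on a route are its seed, control and target.

It remains to check the paths on the fine lattice. Call the straight pieces of a route its legs, and use the distance $|x|+|y|$. Two legs with no common node are at least 12 apart, as are two distinct nodes, or a leg and a node not on it. For either value of $b_c$, each staircase stays within 3 of its leg. Every seed, stored loop and vertex visited by a cell operation lies within 4 of its node. Collisions are therefore possible only between consecutive legs, or at the seed, control or target.

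- Two consecutive staircases are together monotone in $x$ or in $y$. Since their steps alternate, they are self-avoiding.
- The first staircase leaves the seed by $\rightarrow\uparrow$ and misses its tail.
- Relative to the control, the incoming leg lies in $x\le0$. Either word in Eq. (3), followed by the outgoing leg, lies in $x\ge1$ after leaving the node, and is monotone in $y$.
- Relative to the target, the last leg lies in $x\le0$ for both values of $b_c$, while the plaquette lies in $x\ge1$.

All pushes and pops thus act as stated. The longest slide, in Restore, has four steps, as the Proposition requires. This completes the proof of Theorem 2.

## References

1. A. Libál, C. Reichhardt and C. J. Olson Reichhardt, Phys. Rev. Lett. **97**, 228302 (2006).
2. A. Ortiz-Ambriz and P. Tierno, Nat. Commun. **7**, 10575 (2016).
3. A. Libál, C. Nisoli, C. Reichhardt and C. J. Olson Reichhardt, Sci. Rep. **7**, 651 (2017); arXiv:1609.02129.
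4. J. Loehr, A. Ortiz-Ambriz and P. Tierno, Phys. Rev. Lett. **117**, 168001 (2016); arXiv:1612.08003.
5. F. Caravelli and C. Nisoli, New J. Phys. **22**, 103052 (2020).
6. J. H. Jensen *et al.*, Nat. Commun. **15**, 964 (2024); arXiv:2306.07388. For the square geometry, see also D. S. Bhandari *et al.*, "Clocking emergent magnetic monopoles in square artificial spin ice," as cited in Ref. [8].
7. A. Penty and G. Tufte, "Controllable gliders in a nanomagnetic metamaterial," Nat. Commun. **16** (2025).
8. J. H. Jensen *et al.*, "Unidirectional information flow in a nanomagnetic metamaterial," arXiv:2604.09420 (2026).
9. S. Lloyd, Science **261**, 1569 (1993); S. C. Benjamin, "Schemes for parallel quantum computation without local control of qubits," arXiv:quant-ph/9909007.
10. S. C. Benjamin, "Wireless computation in self-assembled nanoscale arrays," arXiv:cond-mat/0503319.
11. A. T. Becker, E. D. Demaine, S. P. Fekete, J. Lonsford and R. Morris-Wright, "Particle computation: complexity, algorithms, and logic," arXiv:1712.01197.
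12. J. Borghetti *et al.*, Nature **464**, 873 (2010).
13. E. R. Berlekamp, J. H. Conway and R. K. Guy, *Winning Ways for Your Mathematical Plays*, Vol. 2 (Academic Press, 1982), Chap. 25.
14. A. Yu. Veretennikov, Math. USSR-Sbornik **39**, 387 (1981).
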